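\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\tt a}}
\newcommand{\two}{{\tt b}}

\title{Deterministic Streaming Algorithms Run in a\\ Constant Number of MapReduce Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming algorithm handles its input one item at a time, and each step may
depend on all earlier ones. Feldman, Muthukrishnan, Sidiropoulos, Stein and
Svitkina showed that such an algorithm can be distributed if it computes a total
symmetric function. They also showed that one round of aggregation is not enough
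for promise problems or for problems with several valid answers.

We prove that a constant number of rounds is enough for every deterministic
algorithm of small space. Fix $\delta\in(0,1)$ and a one-pass algorithm whose
states and items have at most $n^{\delta^2/200}$ bits. Machines with $n^\delta$
bits of memory each can find an ordering of the $n$ input items, together with
the entire run of the algorithm on that ordering, deterministically and in
$O(1/\delta^3)$ rounds. Nothing is assumed about the transition function, so the
result covers approximation, search and promise problems. The local computations
respect the memory bound but take exponential time. The proof rests on a summary
theorem for arbitrary automata: a few items of a multiset determine, for every
starting state, a state that is reached on some ordering of almost all the items.

We also give two negative results. With a coordinator and a constant number $r$
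of rounds, messages of $n^{\Theta(1/r)}$ bits are necessary as well as sufficient.
Under the one-versus-two-cycles conjecture, there is no constant-round simulation
of randomized streaming algorithms.
\end{abstract}

\section{Introduction}

There are two standard ways to compute on a data set that does not fit in memory.
A streaming algorithm reads the data once and keeps a small state~\cite{AMS}.
A system such as MapReduce~\cite{DG} spreads the data over many machines and pays
for each round of communication. The streaming algorithm is often easier to design,
since it may treat the items one after another. One would therefore like a general
way to turn it into a distributed algorithm.

Feldman, Muthukrishnan, Sidiropoulos, Stein and Svitkina~\cite{mud} gave such a
conversion. Their \emph{mud} algorithms map each item to a short message and merge
the messages along an arbitrary tree. They proved that a deterministic streaming
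algorithm for a total symmetric function has a mud simulation with comparable
resources. They also proved that this fails for promise problems and for
\emph{indeterminate} functions, which allow several answers. These exceptions are
serious, since approximation and search problems are indeterminate. Their paper
closes by calling for a study of models with the full power of MapReduce.

We show that in the model that has since become standard, the conversion is
possible for all of these problems.

\subsection{Streaming and multi-round algorithms}

A deterministic \emph{streaming algorithm} has a set $Q$ of at most $2^s$ states,
an alphabet $\Sigma=\{0,1\}^b$ of items, a transition function
$\sigma:Q\times\Sigma\to Q$, a starting state, and an output for each state.
It may depend on the input length $n$, and the state may include a counter.
We assume that $s$ also bounds the work space needed for one transition or output.

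A \emph{symmetric problem} specifies which multisets of $n$ items are admissible,
and which answers are valid for each of them. A streaming algorithm \emph{solves}
the problem if it gives a valid answer on every ordering of every admissible
multiset. Different orderings may give different answers.

In the \emph{massively parallel computation} (MPC) model of
MapReduce~\cite{KSV,GSZ,BKS}, the input is an array spread over machines with
$S$ bits of memory each. In a round, each machine computes locally and then sends
and receives at most $S$ bits. The main regime is $S=n^\delta$ for an arbitrarily
small constant $\delta$. As in~\cite{mud}, we bound the space of local computations
but not their time.

In the \emph{coordinator model}, the items are split arbitrarily among any number
of machines, and only communication is counted. In a round, all machines
simultaneously send a message to a coordinator, who replies to each. The coordinator
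gives the answer. One round with two machines is the simultaneous communication
model used in~\cite{mud}.

\subsection{How sequential are streaming algorithms?}

If the order of the input is prescribed, a machine can tabulate the effect of its
share on all $2^s$ states, and the tables can be composed. In this way Fish
et al.~\cite{Fish} simulate $o(\log n)$ space in a constant number of rounds.
That is probably the limit. Simulating logarithmic space in $o(\log n)$ rounds
would refute the one-versus-two-cycles conjecture~\cite{RVW,NS}.

For a symmetric problem the simulation may choose the order, but the known ways to
use this freedom need additional structure. The theorem of~\cite{mud} needs a unique
answer on every input. Mergeable summaries~\cite{merge} are constructed one problem
at a time. The simulations in networks of~\cite{BB} either assume some form of
mergeability or send all the data to one node. Algorithms that also support
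deletions can, under suitable conditions, be replaced by linear
sketches~\cite{Ganguly,LNW,HLY,KP,JLY}, but those arguments rely on the deletions.
Filtering~\cite{LMSV} and sample-and-prune~\cite{KMVV} parallelize certain greedy
algorithms, by discarding items that can no longer affect the solution. In a general
streaming algorithm every item may change the state.

The question is whether small space alone is enough. \emph{Is there always an order
on which the run of a streaming algorithm can be computed in few rounds?}

\subsection{Our Results}

\begin{itemize}
\item The answer is yes for every deterministic algorithm
(Theorem~\ref{thm:main}). If $s,b\le n^{\delta^2/200}$, then an ordering and the
run on it can be computed in $O(1/\delta^3)$ MPC rounds, with $n^\delta$ bits per
machine and $O(n(b+s+\log n))$ bits in total. Hence every symmetric problem with a
deterministic polylogarithmic-space streaming algorithm has a constant-round MPC
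algorithm with the same guarantee on its answer.

\item In the coordinator model, $r$ rounds suffice with messages of
$n^{3/(r+2)}\cdot\mathrm{poly}(s,b,\log n)$ bits, for any number of machines
(Theorem~\ref{thm:coord}). In particular, $\lceil\log n\rceil$ rounds suffice with
no polynomial factor in $n$.

\item For constant $r$, messages of $\Omega(n^{1/r})$ bits can be necessary, even
when $s,b=O(\log n)$ and the protocol is randomized (Theorem~\ref{thm:rounds}).

\item The first result extends to the randomized class considered in~\cite{mud}.
It does not extend to all randomized algorithms, unless the one-versus-two-cycles
conjecture is false (Theorem~\ref{thm:random}).
\end{itemize}

To our knowledge, no general constant-round simulation was known for promise or
indeterminate problems, even with $s=O(\log n)$. Like the simulation
in~\cite{mud}, ours is a statement about communication and space and is not
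practical: it uses exhaustive search on each machine. Its memory is a large
polynomial in $s$, so it also says nothing about semi-streaming graph algorithms.

\subsection{Techniques}

The main step is a summary theorem (Theorem~\ref{thm:summary}). From a few items of
a multiset $X$, and for any starting state, we can name a state that the algorithm
really reaches on some ordering of all but an $\eps$ fraction of $X$. A coordinator
can chain these predictions without seeing the data. All machines then realize them
at once, and we repeat on the omitted items, as in filtering~\cite{LMSV,KMVV}.
A summary acts on states just as an item does, so summaries can be summarized in
turn. This gives the MPC algorithm.

The prediction must be exact, although the state may hold a checksum of everything
read so far, or the last few items verbatim. Running the algorithm on a sample,
repeated many times, does not work. The algorithm may notice the repetition and
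enter a state that $X$ cannot produce.

The decoder in~\cite{mud} guesses one input that agrees with the message. Ours
considers \emph{all} inputs that are compatible with the summary, in a sense
defined below, and we prove that they have a reachable state in common. If they
did not, each state $z$ would be unreachable in some compatible input. We then feed
blocks of the summary to the algorithm while keeping every $z$ unreachable in its own
input. This is absurd, because the run ends in some state.

A step may bring all $2^s$ targets closer, and we can shield only
$O(s+\log n)$ of them. Random geometric thresholds ensure that no more than this
need shielding at any time. A similar use of memorylessness appears in low-diameter
decompositions~\cite{LS,MPX}. The satisfiability coding lemma of Paturi, Pudl\'ak and
Zane~\cite{PPZ} ensures that some block of the summary can always be fed again.
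Finally, the true input is made compatible with its summary by the symmetrization
argument of Vapnik and Chervonenkis~\cite{VC}.

\section{Main Result}

\subsection{Preliminaries}

Logarithms are binary, $n\ge2$, and throughout
\[
\ell=s+\lceil\log n\rceil+3,\qquad\text{so that}\qquad n2^s\le 2^\ell/8 .
\]
We write $\sigma(q,w)$ for the state reached from $q$ on a word $w$. A \emph{word
from} a multiset $X$ uses each copy of an item of $X$ at most once. For
$x\in\{0,1\}^L$, let $\bar x$ be its complement, and let $\dist$ denote Hamming
distance.

\begin{lemma}\label{lem:cube}
Let $\mathcal B\subseteq\{0,1\}^L$ and $\kappa>0$. For uniformly random $x$,
\[
\Pr[\,x\in\mathcal B\text{ and }\dist(\bar x,\mathcal B)>\kappa\,]\le e^{-\kappa^2/(2L)}.
\]
\end{lemma}

\begin{proof}
Let $E$ be the set of such $x$, and assume that it is nonempty. The function
$f(y)=\dist(y,E)$ is $1$-Lipschitz. By the bounded differences
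inequality~\cite{McD}, each of the events $f\le\E f-\kappa/2$ and
$f\ge \E f+\kappa/2$ has probability at most $e^{-\kappa^2/(2L)}$.
Now $f=0$ on $E$, and $f>\kappa$ on $\{\bar x:x\in E\}$. So one of these two sets,
which have the same size, is contained in one of the two events.
\end{proof}

The next lemma is a case of the satisfiability coding lemma~\cite{PPZ}. We include
its short proof.

\begin{lemma}\label{lem:ppz}
Let $\mathcal H$ be a family of subsets of $[R]$, each of size at most $\ell$.
Call a set \emph{free} if it contains no member of $\mathcal H$. At most
$2^{R-R/(4\ell)}$ maximal free sets $A$ satisfy $|[R]\setminus A|\ge R/4$.
\end{lemma}

\begin{proof}
Build a set by visiting the elements in random order. Skip an element if adding it
would complete a member of $\mathcal H$, and otherwise add it with probability $1/2$.
Let $A$ be a maximal free set. For each $i\notin A$, fix $K_i\in\mathcal H$ with
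$K_i\setminus A=\{i\}$. Let $\beta$ be the number of $i\notin A$ that are visited last
among the elements of $K_i$. Given the order, the procedure produces $A$ with
probability at least $2^{-R+\beta}$. Since $\E\beta\ge|[R]\setminus A|/\ell$, Jensen's
inequality shows that each set counted in the lemma is produced with probability at
least $2^{-R+R/(4\ell)}$.
\end{proof}

\subsection{Statement of the result}

\begin{theorem}\label{thm:main}
For every deterministic streaming algorithm and every integer $h\ge1$, there is a
deterministic MPC algorithm that, given $n$ items and a state $q_0$, computes an
ordering $x_1,\dots,x_n$ of the items and all the states
$\sigma(q_0,x_1\cdots x_t)$. It uses $O(h^3)$ rounds and
$n^{4/h}(h\ell)^{O(h)}(b+\ell)$ bits per machine.

If $\delta\in(0,1)$ is a constant, $s,b\le n^{\delta^2/200}$, and $n$ is large enough,
then $O(1/\delta^3)$ rounds suffice, with $n^\delta$ bits per machine and
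$O(n(b+\ell))$ bits in total.
\end{theorem}

If the streaming algorithm solves a symmetric problem, the output of the last state
is a valid answer. In the notation of~\cite{mud}, both pSS and iSS therefore have
constant-round algorithms. We derive Theorem~\ref{thm:main} from the following
statement.

\begin{theorem}\label{thm:summary}
Let $\sigma$ be any transition function on at most $2^s$ states, and let $1/\eps\ge2$
be an integer. There are a number $m$ with $\eps^{-3}\le m=O(\ell^6/\eps^3)$ and maps
$\Enc$ and $\Dec$ such that, for every multiset $X$ of $N\le n$ items:
\begin{enumerate}
\item $\Enc(X)$ consists of the number $N$ and a list of at most $\min(m,N)$ items of $X$.
\item For every state $q$ there is a word $w$ from $X$ with $|w|\ge(1-\eps)N$ and
\[
\sigma(q,w)=\Dec(\Enc(X),q).
\]
If $N\le m$, then $|w|=N$.
\item The maps $\Enc$ and $\Dec$, and the word $w$, can be computed in space
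$O(N(b+\ell))$ plus the space for one evaluation of $\sigma$.
\end{enumerate}
\end{theorem}

The summary does not depend on $q$, whereas the omitted items may. Also, $m$ does not
depend on the length $b$ of an item.

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has three parts:

\medskip
{\bf (i)} choosing a summary with which the rest of the input is compatible,

\smallskip
{\bf (ii)} finding one state that is reachable in all compatible inputs, and

\smallskip
{\bf (iii)} applying these summaries along a tree of machines.

\medskip\noindent
The first two parts prove Theorem~\ref{thm:summary}. Set
\[
R=4\ell^2,\qquad \kappa=\frac{24\ell R}{\eps},\qquad L=\frac{6\ell\kappa}{\eps},\qquad
d=3\ell\kappa=\frac{\eps L}{2},\qquad m=\frac{2(R+1)L}{\eps}.
\]
Then $\kappa^2/(2L)=2R$ and $\eps^{-3}\le m=O(\ell^6/\eps^3)$. If $N\le m$, the summary
lists all of $X$, and $\Dec$ runs $\sigma$ on the list. So assume $N>m$, and put
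$T=\lfloor N/L\rfloor-R\ge1$.

\paragraph{Choosing the summary.}
A \emph{block} is a word of length $L$. A \emph{trimming} of a block is a word obtained
from it by deleting at most $d$ positions. We will arrange $X$ into $R$ blocks
$P=(P_1,\dots,P_R)$, called \emph{pools}, $T$ further blocks $W=(W_1,\dots,W_T)$, and
fewer than $L$ remaining items. The summary will be $(N,P)$. The decoder does not know
$W$, so we call any sequence of $T$ blocks a \emph{world}.

\begin{definition}
Fix pools $P$ and a world $W$. Let $0\le t\le T$ and $v,z\in Q$. A \emph{route} from
$(t,v)$ to $z$ is a sequence of words $w_{t+1},\dots,w_T$ with
$\sigma(v,w_{t+1}\cdots w_T)=z$. Each $w_\tau$ is designated as a trimming either of
$W_\tau$ or of one of the pools, and no pool is designated twice. The \emph{support} of
the route is the set of indices of the designated pools.

For $A\subseteq[R]$, let $c^W_z(t,v,A)$ be the least size of the support of such a route,
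among supports contained in $A$. It is $\infty$ if there is no such route.
\end{definition}

Note that $c^W_z(t,v,A)$ depends only on the blocks $W_{t+1},\dots,W_T$ and on the pools
$P_a$ with $a\in A$.

\begin{definition}
A world $W$ is \emph{compatible} with $P$ if the following holds for all $t\in[T]$,
$v,z\in Q$, $A\subseteq[R]$, $i\in[R]\setminus A$ and $g\in[\ell]$. Let
\[
Y=\{y\in Q: c^W_z(t,y,A)\ge g\}.
\]
If every trimming of $W_t$ takes $v$ into $Y$, then there is a set $F$ of at most $\kappa$
positions such that every trimming of $P_i$ that deletes all of $F$ takes $v$ into $Y$.
\end{definition}

\begin{lemma}\label{lem:arrange}
The multiset $X$ has an arrangement in which $W$ is compatible with $P$.
\end{lemma}

\begin{proof}
Treat the copies of items as distinct, and arrange them uniformly at random. Fix
$(t,v,z,A,i,g)$. Condition on the contents of all positions outside $W_t$ and $P_i$.
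Since $i\notin A$, this determines $Y$. For each $j\in[L]$, condition also on the unordered
pair of copies in position $j$ of $W_t$ and position $j$ of $P_i$.

What remains random is a uniform $x\in\{0,1\}^L$ that says which member of each pair goes
to $W_t$. Write $W_t=u(x)$, so that $P_i=u(\bar x)$. Let
\[
\mathcal B=\{x'\in\{0,1\}^L:\text{every trimming of $u(x')$ takes $v$ into $Y$}\}.
\]
The hypothesis in the definition of compatibility says that $x\in\mathcal B$. Suppose that
some $x'\in\mathcal B$ differs from $\bar x$ in a set $F$ of at most $\kappa$ positions.
Every trimming of $P_i$ that deletes $F$ is then also a trimming of $u(x')$, and so the
conclusion holds. By Lemma~\ref{lem:cube}, the condition for this tuple fails with
probability at most $e^{-\kappa^2/(2L)}=e^{-2R}$.

The number of tuples is at most $T2^{2s}2^RR\ell\le2^{R+5\ell}\le2^{2R}$. With positive
probability, none of them fails.
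\end{proof}

\paragraph{A common reachable state.}
The next lemma is the center of the proof.

\begin{lemma}\label{lem:common}
For all pools $P$ and every state $q$, there is a state $z$ such that every world compatible
with $P$ has a route from $(0,q)$ to $z$.
\end{lemma}

\begin{proof}
Suppose not. For each $z\in Q$, fix a compatible world $W^z$ with no route from $(0,q)$ to
$z$, and write $c_z$ for $c_z^{W^z}$. For every $A$ we have
\begin{equation}\label{eq:ends}
c_z(0,q,A)=\infty\qquad\text{and}\qquad c_z(T,z,A)=0 .
\end{equation}
We use two further facts. Let $t<T$ and $i\notin A$.
\begin{itemize}
\item[(a)] For every trimming $w$ of $P_i$,
\[
c_z(t+1,\sigma(v,w),A)\ \ge\ c_z(t,v,A\cup\{i\})-1 .
\]
Indeed, we can prepend $w$ to any route whose support is contained in $A$.

\item[(b)] If $c_z(t,v,A)\ge g$ with $g\in[\ell]$, then there is a set $F_z$ of at most
$\kappa$ positions such that every trimming $w$ of $P_i$ that deletes $F_z$ satisfies
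\[
c_z(t+1,\sigma(v,w),A)\ \ge\ g .
\]
Indeed, every trimming of $W^z_{t+1}$ satisfies this inequality, because prepending it to a
route does not change the support. Now apply compatibility.
\end{itemize}

Choose a uniformly random set $A\subseteq[R]$. Independently, choose for each state $z$ an
independent \emph{threshold} $g_z$, with $\Pr[g_z=j]=2^{-j}$ for $j\ge1$. For $B\subseteq[R]$,
call the triple $(t,v,B)$ \emph{safe} if $c_z(t,v,B)\ge g_z$ for all $z$. Call $z$
\emph{tight} for this triple if $c_z(t,v,B)=g_z$. We claim that with positive probability
all of the following hold.
\begin{enumerate}
\item[(1)] Every threshold is at most $\ell$, and $|[R]\setminus A|\ge R/4$.
\item[(2)] For all $t<T$, $v$ and $i$, if $(t,v,A\cup\{i\})$ is safe, then at most $3\ell$
states are tight for it.
\item[(3)] For all $t<T$ and $v$, if $(t,v,A)$ is safe, then $(t,v,A\cup\{i\})$ is safe for
some $i\notin A$.
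\end{enumerate}

Property (1) fails with probability at most $2^s2^{-\ell}+e^{-R/8}\le1/4$.

For (2), fix $A$, $t$, $v$ and $i$. This fixes the numbers $\gamma_z=c_z(t,v,A\cup\{i\})$.
Condition on the set $J=\{z:g_z\ge\gamma_z\}$. The triple is safe only if $g_z=\gamma_z$ for
all $z\in J$, and in that case $J$ is the set of tight states. These equalities are
conditionally independent. Each has conditional probability $1/2$ if $\gamma_z\ge1$, and $0$
if $\gamma_z=0$. So the triple is safe with more than $3\ell$ tight states with probability
at most $2^{-3\ell}$. By a union bound, (2) fails with probability at most
$T2^sR\,2^{-3\ell}\le1/8$.

For (3), fix thresholds that are all at most $\ell$, and fix $t$ and $v$. Let $\mathcal H$
consist of all sets $K$ such that, for some $z$, we have $|K|<g_z$ and $K$ is the support of
a route from $(t,v)$ to $z$ in $W^z$. Then $(t,v,B)$ is safe exactly when $B$ contains no
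member of $\mathcal H$. Thus (3) fails at $(t,v)$ exactly when $A$ is a maximal free set.
By Lemma~\ref{lem:ppz}, the probability that this happens and $|[R]\setminus A|\ge R/4$ is at
most $2^{-R/(4\ell)}=2^{-\ell}$. So the probability that (1) holds and (3) fails is at most
$T2^s2^{-\ell}\le1/8$. This proves the claim.

Fix $A$ and thresholds that satisfy (1)--(3). We construct states $v_0,\dots,v_T$ such that
every $(t,v_t,A)$ is safe. By~\eqref{eq:ends} we may take $v_0=q$. Given $v_t$ with $t<T$,
use (3) to choose $i\notin A$ such that $(t,v_t,A\cup\{i\})$ is safe. By (2), at most $3\ell$
states are tight for this triple. For each of them, take the set $F_z$ given by (b) with
$g=g_z$. Let $w$ be $P_i$ with the union of these sets deleted. The union has at most
$3\ell\kappa=d$ positions, so $w$ is a trimming. Put $v_{t+1}=\sigma(v_t,w)$.

If $z$ is tight, then $c_z(t+1,v_{t+1},A)\ge g_z$ by (b). If $z$ is not tight, then
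$c_z(t,v_t,A\cup\{i\})\ge g_z+1$, and the same inequality follows from (a). Hence
$(t+1,v_{t+1},A)$ is safe.

Finally, take $z=v_T$. Safety gives $c_z(T,z,A)\ge g_z\ge1$, which
contradicts~\eqref{eq:ends}.
\end{proof}

The walk in this proof may use a pool many times. It serves only to reach the contradiction.
The routes promised by the lemma use each pool at most once.

\begin{proof}[Proof of Theorem~\ref{thm:summary}]
Let $\Enc(X)=(N,P)$, where $P$ comes from the first arrangement that satisfies
Lemma~\ref{lem:arrange}. It lists $RL\le m$ items. Let $\Dec((N,P),q)$ be the first state $z$
that satisfies Lemma~\ref{lem:common}.

The true world $W$ is compatible with $P$, so it has a route from $(0,q)$ to $z$. Let $w$ be
the concatenation of the words of this route. They are trimmings of $T$ disjoint blocks of
$X$, so $w$ is a word from $X$. The number of omitted items is at most
\[
(R+1)L+Td\ \le\ \eps m/2+\eps N/2\ \le\ \eps N .
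\]

All three computations can be done by exhaustive search. The searches range over
arrangements, worlds, routes, sets of positions and tuples $(t,v,z,A,i,g)$. Each of these
objects has $O(N(b+\ell))$ bits, since $R,L\le N$. The searches are nested to constant depth.
\end{proof}

\paragraph{Finishing the proof on a tree of machines.}
We now regard a summary as a single item of a new streaming algorithm on the same states.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil n^{1/h}\rceil$ and $1/\eps=2h\lceil n^{1/h^2}\rceil$, and let $m$ be as in
Theorem~\ref{thm:summary}. Pad the items to $b_0=b+\ell$ bits, and let $\sigma_0=\sigma$. For
$j=1,\dots,h$, let $\Enc_j$ and $\Dec_j$ be the maps that Theorem~\ref{thm:summary} gives for
$\sigma_{j-1}$. We use them only on multisets of at most $k$ items, so a summary fits in
\[
b_j=(\min(m,k)+1)\,b_{j-1}
\]
bits. Define a transition function on $b_j$-bit items by
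\[
\sigma_j(q,D)=\Dec_j(D,q).
\]
If $D$ does not have the format of such a summary, let $\sigma_j(q,D)=q$.

The algorithm works in phases. A phase starts with the current state $q$ and an array of $N$
unprocessed items. These items are the nodes at level $0$ of a tree. The nodes at level $j$
are formed by grouping those at level $j-1$ into consecutive groups of $k$, the last of which
may be smaller. Level $h$ has a single node. Each node above level $0$ is a machine.

\emph{Upward pass.} The label of a leaf is its item. A node $\nu$ at level $j$ receives the
labels of its children, and computes its own label $D_\nu$ by applying $\Enc_j$ to them.

\emph{Downward pass.} The root receives the state $q$. Suppose that a node $\nu$ at level
$j\ge1$ receives a state $q_\nu$. By Theorem~\ref{thm:summary}, it can find a sequence of
distinct children whose labels take $q_\nu$ to $\sigma_j(q_\nu,D_\nu)$ under $\sigma_{j-1}$,
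and which omits at most an $\eps$ fraction of its children. It sends each child in the sequence
the state in which that child's label is read. Omitted children receive nothing.

These sequences order the leaves that receive a state. By induction on $j$, the ordered leaves
below such a node $\nu$ take $q_\nu$ to $\sigma_j(q_\nu,D_\nu)$ under $\sigma$, and each of
them has received the state in which it is read. We append the ordered leaves below the root to
the output and continue from the root's final state. Prefix sums along the tree give each
processed item its position in the output and each unprocessed item its position in the next
array. A phase takes $O(h)$ rounds.

\emph{Number of phases.} Level $j<h$ has $N_j=\lceil N/k^j\rceil$ nodes, each with at most
$k^j$ leaves below it. At most $\eps N_j$ of them are omitted by their parents. If $N_j=1$,
none is omitted. Otherwise $N_jk^j\le2N$, so at most $2\eps N$ leaves are lost at this level.
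A phase therefore leaves at most $2h\eps N\le N/n^{1/h^2}$ items unprocessed. No item remains
after $h^2+1$ phases.

\emph{Memory.} A node at level $j$ needs $O(kb_{j-1})$ bits plus the space to evaluate
$\sigma_{j-1}$. The $b_j$ grow at least geometrically, so by induction the sum is
$O(kb_{j-1})$. Since $m=O(\ell^6h^3n^{3/h^2})$, this is at most
\[
O\bigl(k(m+1)^hb_0\bigr)=n^{4/h}(h\ell)^{O(h)}(b+\ell).
\]
For constant $h$ the bound is $O(n^{4/h}\ell^{6h}(b+\ell))$. In that case each level uses
$O(nb_0)$ bits in total, because $b_j\le(k+1)^jb_0$.

For the second statement, take $h=\lceil5/\delta\rceil\le6/\delta$. The memory per machine is
then $O(n^{\delta'})$, where
\[
\delta'\le\frac{4\delta}{5}+(6h+1)\frac{\delta^2}{200}\le\frac{4\delta}{5}+\frac{37\delta}{200}<\delta .
\qedhere
\]
\end{proof}

\subsection{Extensions to short messages, randomness and several passes}

With a coordinator there is no need for a tree, and the messages can be much shorter.

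\begin{theorem}\label{thm:coord}
Suppose that a deterministic streaming algorithm solves a symmetric problem. For every $r\ge1$,
the problem has a deterministic $r$-round protocol in the coordinator model in which each
machine sends $O(\ell^6\,b\,n^{3/(r+2)})$ bits and receives $s$ bits per round.
\end{theorem}

\begin{proof}
Let $1/\eps=\lceil n^{1/(r+2)}\rceil$. In each round, machine $i$ sends the summary $D_i$ of its
unprocessed items. Starting from the current state $q_0$, the coordinator computes
$q_i=\Dec(D_i,q_{i-1})$ for $i=1,2,\dots$, and sends $q_{i-1}$ to machine $i$. That machine finds
the word given by Theorem~\ref{thm:summary} and marks its items as processed. The last $q_i$
becomes the current state.

After $r-1$ rounds, each machine has at most $n\eps^{r-1}\le\eps^{-3}\le m$ items left, so the last
round processes all of them. The final state is the state of the streaming algorithm on an
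ordering of the whole input.
\end{proof}

Now consider a randomized algorithm with a short seed. Suppose that on each admissible multiset,
with probability at least $2/3$ over the seed, it is correct on \emph{all} orderings. One machine
can draw the seed and broadcast it, and Theorem~\ref{thm:main} then applies. This covers the class
rSS of~\cite{mud}, using only private randomness. Thus the problems behind all three separations
in~\cite{mud} have constant-round algorithms.

Theorem~\ref{thm:main} also allows any starting state. So a deterministic $p$-pass algorithm that
tolerates a different order in each pass can be simulated in $O(p/\delta^3)$ rounds.

\section{Negative Results}

We show that the tradeoff in Theorem~\ref{thm:coord} has the right form, and that determinism
matters in Theorem~\ref{thm:main}. The two lower bounds are proved in the appendix.

\subsection{Number of Rounds}

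\begin{theorem}\label{thm:rounds}
For every constant $r\ge1$, there is a symmetric promise problem that has a deterministic streaming
algorithm with $s,b=O(\log n)$, but for which every $r$-round coordinator protocol with $2^r$ machines,
public randomness and error at most $1/3$ needs messages of $\Omega(n^{1/r})$ bits.
\end{theorem}

The problem, {\sc NestedIndex}, is a recursive version of {\sc SymmetricIndex} from~\cite{mud}, which
is the case $r=1$. The recursion is modeled on tree pointer jumping~\cite{CCM}.

For $1\le j\le r$, $u\in\{\one,\two\}^j$ and $\alpha\in[B]^{j-1}$, there is a \emph{pointer}
$p(u,\alpha)\in[B]$ at level $j$. For $w\in\{\one,\two\}^r$ and $\alpha\in[B]^r$, there is a bit
$x(w,\alpha)$ and an item
\[
\bigl(w,\ \alpha,\ p(w_{\le1},\alpha_{<1}),\dots,p(w_{\le r},\alpha_{<r}),\ x(w,\alpha)\bigr).
\]
Thus $n=(2B)^r$. Let $u^-$ be $u$ with its last letter removed, and let $\tilde u$ be $u$ with its last
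letter flipped. The \emph{address} $\alpha(u)$ is empty if $u$ is empty. Otherwise it is $\alpha(u^-)$
followed by $p(\tilde u,\alpha(u^-))$. The promise is that the $2^r$ bits $x(w,\alpha(w))$ are all equal,
and the task is to output their value.

The streaming algorithm keeps a pair $(u,\alpha(u))$, which is initially empty. It ignores an item unless
the item's $(w,\alpha)$ extends this pair. If $|u|<r$, the first such item has some letter $c$ after $u$,
and it contains $p(uc,\alpha(u))$. The algorithm then moves to $(uc',\alpha(uc'))$, where $c'$ is the other
letter. No item that extends the new pair has appeared yet. When $|u|=r$, the algorithm waits for the single
remaining item and outputs its bit.

\subsection{Randomized Algorithms}

A randomized streaming algorithm is usually required to succeed with probability $2/3$ on each fixed
ordering. Our simulation would choose the ordering after seeing the seed, so this guarantee would be lost.
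The next theorem indicates that no other simulation can achieve a constant number of rounds.

The \emph{one-versus-two-cycles conjecture}~\cite{RVW,GKU,NS} states the following. For every constant
$\delta<1$, no randomized MPC algorithm with polynomially many machines and $N^\delta$ memory per machine
distinguishes a cycle of length $N$ from two cycles of length $N/2$ in $o(\log N)$ rounds.

\begin{theorem}\label{thm:random}
There is a symmetric problem that has a randomized streaming algorithm with $s,b=\polylog(n)$ and the
following property. If the conjecture holds, then for no constant $\delta<1$ can the problem be solved with
probability $2/3$ in $o(\log\log n)$ MPC rounds, using polynomially many machines with $n^\delta$ memory each.
\end{theorem}

We call the problem {\sc Jump}. Let $\lambda=\lceil\log V\rceil$ and $n=\lambda V$. An instance is based on a
permutation $F$ of $[V]$ and an exponent $e\le\lambda$. Each item contains $e$ and lists $\lambda^2$ pairs
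$(u,F(u))$. The promise is that any $V$ of the items together list all but at most $V/(3\lambda)$ of the
elements $u$. A valid answer is any pair $(u,F^e(u))$.

The streaming algorithm picks $u$ uniformly at random. It applies $F$ to its current element whenever an item
lists that element, until it has made $e$ steps. Fix an ordering and cut it into $\lambda$ segments of $V$
items. If segment $j$ lists $F^{j-1}(u)$ for every $j$, then by induction the algorithm has made at least
$\min(j,e)$ steps by the end of segment $j$. Each $F^{j-1}(u)$ is uniform, so this condition fails with
probability at most $\lambda/(3\lambda)=1/3$.

\section{Concluding Remarks}

A deterministic streaming algorithm of small space is sequential only when the order of its input is
prescribed. If the order may be chosen, a constant number of MapReduce rounds reproduces a complete run,
whatever the algorithm computes.

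Several questions remain. Our local computations take exponential time, and it would be useful to identify
broad classes of algorithms whose summaries can be decoded efficiently. Our summaries grow at each level of the
tree, and we do not know whether polylogarithmic memory per machine and polylogarithmically many rounds always
suffice when $s,b=\polylog(n)$. We have not treated multi-pass algorithms that rely on seeing the same order in
every pass. Finally, Theorem~\ref{thm:random} leaves open whether every randomized polylogarithmic-space
streaming algorithm for a symmetric problem can be simulated in polylogarithmically many rounds.

\appendix
\section{Appendix for Section 3}

\subsection{Proof of Theorem~\ref{thm:rounds}}

Give machine $w\in\{\one,\two\}^r$ all the items with first coordinate $w$. We may assume that all
messages are public and have fixed lengths, so that the coordinator's replies are unnecessary.
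Let $C$ be their total length. Fix the randomness so that the error is at most $1/3$ on a uniformly
random instance that satisfies the promise. Extend the resulting deterministic protocol arbitrarily to
all instances. We analyze it when all pointers and bits are independent and uniform, \emph{without}
the promise.

Let $Y_j$ be the collection of all pointers at level $j$, and let $\Pi_j$ be the messages of round $j$.
For $1\le j\le r+1$, put
\[
H_j=(Y_1,\dots,Y_{j-1},\Pi_1,\dots,\Pi_{j-1}).
\]
This determines $\alpha(u)$ whenever $|u|<j$. For $|u|=j\le r$, let $D_u$ consist of all pointers and
bits whose first argument extends $u$. Given $Y_1,\dots,Y_{j-1}$, the input of each machine is a function
of a single $D_u$. By the rectangle property of protocols, the variables $D_u$ with $|u|=j$ are independent
given $H_j$, and also given $H_{j+1}$.

Write $\Delta(Z\mid H)$ for the expected total variation distance between the law of $Z$ given $H$ and the
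uniform distribution. Let $Z_u=p(u,\alpha(u^-))$ and $\eta=\sqrt{C/B}$.

\begin{lemma}\label{lem:elim}
For $|u|=j\le r$ we have $\Delta(Z_u\mid H_j)\le(j-1)\eta$. For $|w|=r$ we have
$\Delta(x(w,\alpha(w))\mid H_{r+1})\le r\eta$.
\end{lemma}

\begin{proof}
The case $j=1$ is immediate. Assume the bound for level $j$, and fix $u$ with $|u|=j$. For $i\in[B]$,
let $\alpha_i$ be $\alpha(u^-)$ followed by $i$. If $j<r$, fix a letter $c$ and put $U_i=p(uc,\alpha_i)$.
If $j=r$, put $U_i=x(u,\alpha_i)$. The variable to be bounded next is $U_{Z_{\tilde u}}$.

Let $\theta_i$ be the total variation distance between the law of $U_i$ given $H_{j+1}$ and the uniform
distribution. Given $Y_1,\dots,Y_j$, the $U_i$ are independent and uniform, and the rest of $H_{j+1}$ has at
most $C$ bits. Hence
\[
\sum_i I(U_i;\Pi_1,\dots,\Pi_j\mid Y_1,\dots,Y_j)\le C .
\]
Pinsker's inequality gives $\sum_i\E\theta_i^2\le C$, and so $\frac1B\sum_i\E\theta_i\le\eta$.

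The law of $D_u$ given $H_{j+1}$ depends only on $H_j$, on the level-$j$ pointers in $D_u$, and on the
round-$j$ messages of the machines that extend $u$. So each $\theta_i$ is a function of $(H_j,D_u)$.
On the other hand, $Z_{\tilde u}$ is a function of $(H_j,D_{\tilde u})$. The two are therefore independent
given $H_j$. Since $0\le\theta_i\le1$ and $H_{j+1}$ determines $Z_{\tilde u}$,
\[
\Delta(U_{Z_{\tilde u}}\mid H_{j+1})=\E\,\theta_{Z_{\tilde u}}
\le\frac1B\sum_i\E\theta_i+\Delta(Z_{\tilde u}\mid H_j)\le j\eta .\qedhere
\]
\end{proof}

Given $H_{r+1}$, the $2^r$ bits $x(w,\alpha(w))$ are independent. By Lemma~\ref{lem:elim}, the joint law of
the transcript and these bits is within $\tau=2^rr\eta$ of the law in which the bits are uniform and independent
of the transcript. So with probability at least $2^{-2^r}-\tau$, all these bits differ from the protocol's answer.
The promise holds with probability exactly $2\cdot2^{-2^r}$. Conditioned on the promise, the error is thus at least
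\[
\tfrac12-\tau\,2^{2^r-1}.
\]
This is at most $1/3$ only if $\tau\ge2^{-2^r}/3$. For constant $r$ we obtain $C=\Omega(B)=\Omega(n^{1/r})$, and
there are only $r2^r$ messages. \qed

\subsection{Proof of Theorem~\ref{thm:random}}

Suppose that {\sc Jump} can be solved in $t=o(\log\log V)$ rounds. Its memory bound $n^\delta$ is at most
$V^{\delta'}$ for a constant $\delta'<1$. We use the fact that sorting, and hence table lookup and composition of
permutations, takes $O(1)$ rounds with such machines~\cite{GSZ}.

Let $F$ be a permutation of $[V]$ whose cycles all have the same length, and let $e\le\lambda$. We first show how
to compute all of $F^e$ in $O(t+1)$ rounds. Run $V^2$ independent copies of the following trial in parallel.

\begin{enumerate}
\item Choose a uniformly random permutation $\pi$ by sorting random keys, and let $F'=\pi F\pi^{-1}$.
(Ties among keys of $O(\log V)$ bits can be made polynomially unlikely, and we condition on their absence.)
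\item Create $\lambda V$ items, each listing $\lambda^2$ independent uniform elements with their images under $F'$.
\item Run the algorithm for {\sc Jump} to obtain a pair $(u',v')$, and record $(\pi^{-1}(u'),\pi^{-1}(v'))$.
\end{enumerate}

By a union bound over sets of $V$ items and sets of unlisted elements, the promise fails with probability at most
\[
\binom{\lambda V}{V}\,2^V\exp\Bigl(-\frac{\lambda^2V}{3\lambda}\Bigr)=o(1).
\]
So for large $V$, the recorded pair has the form $(u,F^e(u))$ with probability at least $0.6$.

Condition on $F'$ and $(u',v')$. This determines whether the recorded pair is correct, and it leaves $\pi$ uniform
on a coset of the centralizer of $F$. The centralizer acts transitively on $[V]$, because all cycles of $F$ have the
same length. Hence the first recorded element is uniform and independent of correctness. By a Chernoff bound, with
high probability a majority of the trials that record $u$ give $F^e(u)$, simultaneously for all $u$.

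Every power of $F$ also has cycles of equal length. Writing an exponent $E\le V$ in base $\lambda$, we can therefore
compute $F^E$ with $O(\log V/\log\lambda)$ applications of this procedure and as many compositions. The total number
of rounds is
\[
O\Bigl((t+1)\frac{\log V}{\log\log V}\Bigr)=o(\log V).
\]

Now take a graph that is either one cycle of length $N$ or two cycles of length $N/2$. Let $F$ act on its $V=2N$
directed edges by sending $(x,y)$ to $(y,z)$, where $z$ is the neighbor of $y$ other than $x$. All cycles of $F$ have
length $N$ in the first case and length $N/2$ in the second. Testing whether $F^{N/2}$ is the identity distinguishes
the two cases in $o(\log N)$ rounds, contrary to the conjecture. \qed

\end{document}
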